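# Sharp rates for the approximation of harmonic fields by the Biot–Savart operator acting on surface currents

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study how well a harmonic field on a plasma domain $P$ can be approximated by the magnetic fields of currents on a surrounding coil winding surface. We first determine the $L^p$-closure of the image of the Biot–Savart operator for Lipschitz domains of arbitrary topology. This gives a necessary and sufficient condition for density.

We then determine the accuracy attainable with currents of $L^2$-norm at most $M$. If $P$ is of class $C^{1,1}$, the error is $O((\log M)^{-s})$ if and only if the target lies in the closure of the image and in the Besov space $\mathcal B^s_{p,\infty}(P)$. If the exterior of $P$ satisfies a cone condition with half-angle $\alpha$, the rate is $(\log M)^{-2\alpha s/\pi}$, and this cannot be improved.

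Lastly, we deduce exact convergence rates for the Tikhonov regularisation used in coil design.

## 1 Introduction

In the coil winding surface (CWS) model of a stellarator, the coils are replaced by a divergence-free current $j$ tangent to the boundary $S$ of a domain $\Omega\subset\mathbb R^3$. This current generates the field
$$\operatorname{BS}_S(j)(x)=\frac1{4\pi}\int_S j(y)\times\frac{x-y}{|x-y|^3}\,d\sigma(y).$$
The plasma occupies a domain $P$ with $\overline P\subset\Omega$. One wants $\operatorname{BS}_S(j)$ to be close on $P$ to a prescribed *harmonic field* $B$, that is, a field with $\operatorname{div}B=0$ and $\operatorname{curl}B=0$. Two questions arise: which targets can be approximated, and how strong must the current be? Both concern the quantity
$$E_p(B,M):=\inf\big\{\|B-\operatorname{BS}_S(j)\|_{L^p(P)}\ :\ \|j\|_{L^2(S)}\le M\big\}.$$

Gerner [9, Theorem 1.1, Corollary 3.10] proved that $E_2(B,M)\to0$ as $M\to\infty$ for all square integrable harmonic fields when $P$ and $\Omega$ are $C^{1,1}$ solid tori and some poloidal disc of $\Omega$ meets $P$ in a single poloidal disc. He also gave several configurations in which density fails. The proof is by duality and yields no rate, cf. [9, Remark 4.4]. Later work treats currents without mean toroidal winding [10], characterises the image of $\operatorname{BS}_S$ as a space of fields on all of $\Omega$ [11], and gives exact currents for targets which extend up to $S$ [11, 12]. The reconstruction algorithm of [11] has two steps. The second converges exponentially. The first, which passes from $P$ to $\Omega$, has no rate.

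For solutions of scalar elliptic equations, Rüland and Salo [18] showed that Runge approximation with error $\epsilon$ costs at most $\exp(C\epsilon^{-\mu})$. They allow variable coefficients and partial boundary data, but the exponent $\mu$ is not determined. For the dual problem of unique continuation on $C^{1,1}$-domains, Bourgeois [5] obtained logarithmic stability with every exponent below the endpoint. Besov spaces are known to characterise logarithmic convergence rates in certain explicitly diagonalisable problems, such as continuation between concentric spheres [13].

We answer both questions for general domains. Precise statements are in Theorems 3.1, 4.1, 5.2 and 5.4.

**Theorem 1.1** (First main result (informal version)). *Let $P,\Omega$ be bounded Lipschitz domains with $\overline P\subset\Omega$, and let $1\le p<\infty$. The image of $\operatorname{BS}_S$ is dense in the harmonic fields of class $L^p(P)$ if and only if $\partial P$ is connected and $H_1(P;\mathbb R)\to H_1(\Omega;\mathbb R)$ is injective.*

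We also identify the closure and its codimension when density fails. For solid tori, the criterion is that the winding number of $P$ in $\Omega$ is non-zero.

**Theorem 1.2** (Second main result (informal version)). *Let $P,\Omega$ be as above with $\partial P$ connected, let $1\le p\le\infty$ and $s>0$, and let $B$ lie in the $L^p(P)$-closure of the image.*

1. *If $P$ is of class $C^{1,1}$, then*
$$E_p(B,M)=O\big((\log M)^{-s}\big)\iff B\in\mathcal B^s_{p,\infty}(P).$$
2. *Suppose the exterior of $P$ satisfies a cone condition with half-angle $\alpha<\pi/2$, or a ball condition, in which case we put $\alpha=\pi/2$. If $B\in\mathcal B^s_{p,\infty}(P)$, then*
$$E_p(B,M)=O\big((\log M)^{-2\alpha s/\pi}\big).$$
3. *For every such $\alpha$ there are solid tori $P$ for which the supremum of $E_p(B,M)$ over these targets, normalised in $\mathcal B^s_{p,\infty}(P)$, is comparable to $(\log M)^{-2\alpha s/\pi}$.*

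Thus, in the setting of [9], a target in $H^s(P)$ can be matched to accuracy $\epsilon$ by a current of norm at most $\exp(C\epsilon^{-1/s})$. Conversely, the growth of the necessary currents determines the regularity of the target. We also obtain $C^k$-approximation on $\overline P$ without the assumption, made in [9, Corollary 1.2], that the target extends beyond $\overline P$. The kernel of $\operatorname{BS}_S$, which is described in [9, 11, 12], is not considered here.

Our proof is constructive. It replaces the Newton kernel by a kernel which is harmonic in a fixed neighbourhood of $\overline P$, with an error localised at a small scale $\delta$. This follows the pattern of Dzyadyk's kernels in the plane [8], where sharp results on harmonic approximation are known [1]. Jackson type theorems in higher dimensions can be found in [2, 3, 19]. The use of the Mittag-Leffler function to build fundamental solutions adapted to a cone is due to Yarmukhamedov [23], see also Ikehata [14]. What we add is a scale-invariant error bound, valid up to the boundary of the cone. After a Kelvin transform it applies to domains of any shape and gives the optimal exponent without logarithmic loss.

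**Structure of the paper.** Section 2 fixes the notation. Section 3 proves the upper bound in Theorem 1.2, and Section 4 deduces Theorem 1.1 from it. Section 5 contains the converse and the lower bounds. Section 6 treats Tikhonov regularisation. Appendices A and B adapt two classical constructions to our setting.

## 2 Notation and definitions

Throughout, $P,\Omega\subset\mathbb R^3$ are bounded, connected Lipschitz domains with $\overline P\subset\Omega$, and $S=\partial\Omega$ has outward unit normal $\mathcal N$. A *current* is a tangent field $j\in L^2(S,\mathbb R^3)$ with $\int_Sj\cdot\nabla\phi\,d\sigma=0$ for all $\phi\in C_c^\infty(\mathbb R^3)$. The harmonic fields in $L^p(P,\mathbb R^3)$ form the space $L^p\mathcal H(P)$. Unless stated otherwise, $1\le p\le\infty$.

We write $\|\cdot\|_p=\|\cdot\|_{L^p(P)}$, $\|j\|=\|j\|_{L^2(S)}$, $d(x)=\operatorname{dist}(x,P)$ and $P_\tau=\{d<\tau\}$. Open balls are denoted by $D(x,r)$. With $\Phi(x)=1/(4\pi|x|)$ we have $\operatorname{BS}_S(j)=\operatorname{curl}(\Phi*(j\,d\sigma))$. Constants $C,c>0$ depend only on the domains and on fixed parameters such as $p,m,s,\alpha$.

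For $m\in\mathbb N$ and $0<\delta\le1$ we measure smoothness by
$$K_m(B,\delta):=\inf_{A\in W^{m,p}(P,\mathbb R^3)}\big(\|B-A\|_p+\delta^m\|A\|_{W^{m,p}(P)}\big).$$
Directly from the definition,
$$\delta^m\|B\|_p\le K_m(B,\delta)\le\|B\|_p,\qquad K_m(B,\delta)\le(\delta/\delta')^mK_m(B,\delta')\quad\text{for }\delta'\le\delta.\tag{2.1}$$
For $s>0$ and $1\le q\le\infty$, the Besov space $\mathcal B^s_{p,q}(P)$ is normed by $\|(2^{ks}K_m(B,2^{-k}))_{k\ge0}\|_{\ell^q}$, with any integer $m>s$. In particular $\mathcal B^s_{2,2}=H^s$, and $\mathcal B^{k+\gamma}_{\infty,\infty}(P)=C^{k,\gamma}(\overline P)$ for $0<\gamma<1$. We use Stein's bounded extension operator $W^{k,p}(P)\to W^{k,p}(\mathbb R^3)$, valid for $1\le p\le\infty$ [20, Chapter VI].

**Definition 2.1.** For $0<\alpha<\pi/2$, we say that $P$ has *exterior angle* $\alpha$ if there is $r_0>0$ such that every $y\notin\overline P$ admits a unit vector $\nu$ for which the cone
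$$\{x:\ 0<|x-y|<r_0,\ \angle(x-y,\nu)<\alpha\}$$
is disjoint from $P$. We say that $P$ has exterior angle $\pi/2$ if the same holds with the ball $D(y+r_0\nu,r_0)$ in place of the cone. In both cases we set
$$\kappa:=\frac{\pi}{2\alpha}\ge1 .$$

Every Lipschitz domain has an exterior angle: for graphs with Lipschitz constant $L>0$ one can take $\cot\alpha=L$. Convex domains and $C^{1,1}$-domains have exterior angle $\pi/2$.

A *cavity* of $P$ is a bounded component of $\mathbb R^3\setminus\overline P$. By the Jordan–Brouwer theorem and Alexander duality, the number of cavities is $b_2(P)=\#\partial P-1$, where $\#\partial P$ counts the boundary components. Let $\widehat P$ be the union of $P$ and the closures of those cavities which are contained in $\Omega$. This is again a Lipschitz domain with closure in $\Omega$. If $\partial P$ is connected, then $\widehat P=P$.

**Definition 2.2.** A harmonic field on a domain $U\subset\Omega$ is *admissible* if

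- (a) its flux through every closed oriented surface in $U$ vanishes, and
- (b) its circulation vanishes along every real $1$-cycle in $U$ which bounds in $\Omega$.

We denote by $X^p$ the space of restrictions to $P$ of admissible fields in $L^p\mathcal H(\widehat P)$.

By de Rham's theorem, (a) says that the field is a curl on $U$. Condition (b) says that its class lies in the image of $H^1_{\mathrm{dR}}(\Omega)\to H^1_{\mathrm{dR}}(U)$. The fields $\operatorname{BS}_S(j)$ satisfy both conditions.

## 3 Approximation by elements of the image

**Theorem 3.1.** *Suppose that $\widehat P=P$ and that $P$ has exterior angle $\alpha$. Let $m\in\mathbb N$. For every $B\in X^p$ and $0<\delta\le1$ there is a current $j$ with*
$$\|B-\operatorname{BS}_S(j)\|_p\le CK_m(B,\delta),\qquad\|j\|\le\exp(C\delta^{-\kappa})\,\|B\|_p.\tag{3.1}$$
*Consequently, if $\|B\|_p\le1$ and $M\ge e$, then*
$$E_p(B,M)\le CK_m\big(B,(\log M)^{-1/\kappa}\big).\tag{3.2}$$
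*In particular, $E_p(B,M)\le C(\log M)^{-s/\kappa}$ for all $B\in X^p$ in the unit ball of $\mathcal B^s_{p,q}(P)$.*

We first construct the localised kernel. We then use it to pass from $P$ to a fixed neighbourhood of $\overline P$, and finally from there to $S$.

### 3.1 A localised fundamental solution

Fix a unit vector $\nu$ and let $\theta=\theta(x)\in[0,\pi]$ be the angle between $x\ne0$ and $\nu$. For a function $g$ of one complex variable set
$$\mathcal Mg(x):=\frac1\pi\int_{-\theta}^{\theta}\frac{g(|x|e^{i\varphi})\,e^{i\varphi/2}}{\sqrt{2\cos\varphi-2\cos\theta}}\,d\varphi\qquad(0<\theta<\pi),$$
and $\mathcal Mg(x):=g(|x|)$ if $\theta=0$. The Mehler–Dirichlet formula for the Legendre polynomials $L_n$ [21, §4.8] gives
$$\mathcal M(z^n)=|x|^nL_n(\cos\theta)\quad(n\ge0),\qquad\mathcal M(z^{-1})=|x|^{-1}.\tag{3.3}$$
Thus $\mathcal M$ maps polynomials to harmonic polynomials. The case $n=0$ and the inequality $\cos(\varphi/2)\ge\cos(\theta/2)$ give
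$$|\mathcal Mg(x)|\le\frac1{\cos(\theta/2)}\max_{|\varphi|\le\theta}\big|g(|x|e^{i\varphi})\big|.\tag{3.4}$$

**Lemma 3.2.** *Let $0<\alpha\le\pi/2$ and $N\in\mathbb N$. There is a harmonic function $Y_\nu$ on $\mathbb R^3$ with $|Y_\nu(x)|\le C\exp(C|x|^\kappa)$ such that $R_\nu(x):=|x|^{-1}-Y_\nu(x)$ satisfies*
$$|R_\nu(x)|+|x|\,|\nabla R_\nu(x)|\le C|x|^{-1}(1+|x|)^{-N}\qquad\text{whenever }\theta(x)\le\pi-\alpha.$$
*The functions $Y_\nu$ for different $\nu$ are rotations of each other.*

*Proof.* The Mittag-Leffler function $\mathcal E(z)=\sum_{n\ge0}z^n/\Gamma(1+n/\kappa)$ is entire, satisfies $|\mathcal E(z)|\le C\exp(|z|^\kappa)$, and is bounded on $\{\alpha\le|\arg z|\le\pi\}$ [17, Theorems 1.5, 1.6]. Hence $\mathcal E(-1-z)$ is bounded outside the open sector
$$\Sigma:=\{z:|\arg(-1-z)|<\alpha\}=\{\varrho e^{i\varphi}:\ |\varphi|\le\pi,\ \sin\alpha+\varrho\sin(\alpha+|\varphi|)<0\}.$$
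Let $k\ge1$ be the order of the zero of $\mathcal E(-1-z)-\mathcal E(-1)$ at $z=0$. Define
$$Q(z):=\Big(c_0\,\frac{\mathcal E(-1-z)-\mathcal E(-1)}{z^k}\Big)^{N+1}=\sum_{n\ge0}Q_nz^n,$$
with $c_0\in\mathbb R$ chosen so that $Q_0=1$. Then $Q$ is entire with real coefficients, $|Q(z)|\le C\exp(C|z|^\kappa)$ on $\mathbb C$, and $|Q(z)|\le C(1+|z|)^{-N-1}$ outside $\Sigma$. Put
$$Y_\nu(x):=-\sum_{n\ge1}Q_n|x|^{n-1}L_{n-1}(\cos\theta).$$
Since $|L_n|\le1$, Cauchy's estimates show that $Y_\nu$ is harmonic on $\mathbb R^3$ and has the stated growth. By (3.3), $R_\nu=\mathcal M(Q(z)/z)$ where $\theta<\pi$.

On bounded sets the estimate for $R_\nu$ holds because $Y_\nu$ is smooth. So let $|x|$ be large with $\theta(x)\le\pi-\alpha$, and let $|x'-x|\le\frac12\sin\alpha$. Then $\theta(x')\le\pi-\alpha/2$.

The sector $\Sigma$ has distance $\sin\alpha$ from $\{|\arg z|\le\pi-\alpha\}$, and $x\mapsto|x|e^{i\theta(x)}$ is $1$-Lipschitz. Hence $|x'|e^{i\theta(x')}\notin\Sigma$. The function $\sin(\alpha+\varphi)$ is non-negative on $[0,\pi-\alpha]$ and decreasing on $[\pi-\alpha,\pi]$. So the whole arc $\{|x'|e^{i\varphi}:|\varphi|\le\theta(x')\}$ avoids $\Sigma$.

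Now (3.4) gives $|R_\nu(x')|\le C|x|^{-N-2}$. The interior gradient estimate on $D(x,\frac12\sin\alpha)$ gives the same bound for $\nabla R_\nu(x)$. ∎

**Lemma 3.3.** *Let $P$ have exterior angle $\alpha$, let $N\in\mathbb N$, and let $D$ be a ball containing $\overline P$. There is $\rho_0>0$ with the following property. For every $0<\delta\le1$ there is a Borel function $k_\delta$ on $P_{\rho_0}\times(D\setminus\overline P)$, harmonic in the first variable, such that $|k_\delta|\le\exp(C\delta^{-\kappa})$ and*
$$\big|\nabla_x\big(\Phi(x-y)-k_\delta(x,y)\big)\big|\le\frac{C}{|x-y|^2}\Big(1+\frac{|x-y|}\delta\Big)^{-N}\qquad(x\in P).\tag{3.5}$$

*Proof.* For each $y$, the vectors $\nu$ allowed in Definition 2.1 form a non-empty compact set, and the set of all allowed pairs $(y,\nu)$ is relatively closed. We can therefore choose $\nu=\nu(y)$ as a Borel function.

Put $r=r_0/2$ if $\alpha<\pi/2$ and $r=r_0$ if $\alpha=\pi/2$. Set $y^+=y+r\nu$ and $\rho_0=\frac12r\sin\alpha$. The ball $D(y^+,2\rho_0)$ lies in the cone or ball of Definition 2.1, so $d(y^+)\ge2\rho_0$.

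Consider the inversion $x^*=y^++r^2(x-y^+)/|x-y^+|^2$. Direct computation gives
$$|x^*-y|=\frac{r|x-y|}{|x-y^+|},\qquad(x^*-y)\cdot\nu=\frac{r\,(x-y)\cdot(x-y^+)}{|x-y^+|^2}.\tag{3.6}$$
Hence $\theta(x^*-y)$ equals the angle at $x$ of the triangle with vertices $y,x,y^+$.

Suppose this angle exceeds $\pi-\alpha$. Then $x$ lies in the open ball with diameter $[y,y^+]$, and the angle at $y$ is less than $\alpha$. So $x$ lies in the cone or ball of Definition 2.1, and $x\notin P$. We conclude that $\theta(x^*-y)\le\pi-\alpha$ for all $x\in P$.

Define
$$k_\delta(x,y):=\frac{r}{4\pi\delta|x-y^+|}\,Y_\nu\Big(\frac{x^*-y}\delta\Big).$$
As a Kelvin transform, this is harmonic in $x\ne y^+$. For $x\in P_{\rho_0}$ we have $|x-y^+|\ge\rho_0$ and $|x^*-y|\le C$, which gives the bound on $|k_\delta|$. By (3.6),
$$\Phi(x-y)-k_\delta(x,y)=\frac{r}{4\pi\delta|x-y^+|}\,R_\nu\Big(\frac{x^*-y}\delta\Big).$$
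For $x\in P$ and $y\in D\setminus\overline P$, the quantity $|x-y^+|$ is bounded above and below. Therefore $|x^*-y|$ is comparable to $|x-y|$, and the differential of $x\mapsto x^*$ is bounded. Now (3.5) follows from Lemma 3.2. ∎

### 3.2 Crossing the plasma boundary

**Proposition 3.4.** *Let $P$ have exterior angle $\alpha$ and let $m\in\mathbb N$. There is $\rho_0>0$ with the following property. For every harmonic function $h\in W^{1,p}(P)$ and every $0<\delta\le1$ there is a harmonic function $w$ on $P_{\rho_0}$ with*
$$\|\nabla h-\nabla w\|_p\le CK_m(\nabla h,\delta),\qquad\sup_{P_{\rho_0}}|w|\le\exp(C\delta^{-\kappa})\,\|\nabla h\|_p.$$

*Proof.* Write $K=K_m(\nabla h,\delta)$ and $T_vf=f(\cdot+v)$. We may assume that $h$ has mean zero. Then $\|h\|_p\le C\|\nabla h\|_p\le C\delta^{-m}K$ by Poincaré's inequality and (2.1).

Since $P$ is Lipschitz, there are finitely many open sets $U_i$ covering $\overline P$, and bounded open convex cones $V_i$ with vertex $0$, such that $x+V_i\subset P$ for all $x\in U_i\cap P$.

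**Step 1: Smoothing.** We construct $g\in W^{m+1,p}(P)$ with
$$\|g-h\|_{W^{1,p}(P)}+\|\Delta g\|_p\le CK,\qquad\|g\|_{W^{m+1,p}(P)}\le C\delta^{-m}K.\tag{3.7}$$
Take an almost optimal decomposition of $\nabla h$ in the definition of $K$. Extend its first part by zero and its second part by Stein's operator. This gives a field $F=F_0+F_1$ on $\mathbb R^3$ with $F=\nabla h$ on $P$ and
$$\|F_0\|_{L^p(\mathbb R^3)}+\delta^m\|F_1\|_{W^{m,p}(\mathbb R^3)}\le CK.$$
In particular, $\|(I-T_v)^mF\|_{L^p(\mathbb R^3)}\le CK$ for $|v|\le C\delta$.

Choose $\phi_i\in C_c^\infty(\frac1{m+1}V_i)$ with integral $1$. On $U_i\cap P$ define the harmonic function
$$h_i(x):=\sum_{l=1}^{m+1}(-1)^{l+1}\binom{m+1}l\int\phi_i(z)\,h(x+l\delta z)\,dz.$$
Then $h-h_i=\int\phi_i(z)(I-T_{\delta z})^{m+1}h\,dz$. For $v=\delta z$ with $z\in\operatorname{supp}\phi_i$ we have, on $U_i\cap P$,
$$\nabla(I-T_v)^{m+1}h=(I-T_v)^{m+1}F,\qquad(I-T_v)^{m+1}h=-\int_0^1T_{\tau v}(I-T_v)^m(v\cdot F)\,d\tau.$$
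Hence $\|h-h_i\|_{W^{1,p}(U_i\cap P)}\le CK$.

Moreover, $\nabla h_i$ is a linear combination of mollifications of $F_0+F_1$ at scales comparable to $\delta$, and $\|h_i\|_{L^p(U_i\cap P)}\le C\|h\|_p$. So $\|h_i\|_{W^{m+1,p}(U_i\cap P)}\le C\delta^{-m}K$.

Let $\chi_i\in C_c^\infty(U_i)$ satisfy $\sum\chi_i=1$ near $\overline P$, and put $g=\sum\chi_ih_i$. Since $h$ and the $h_i$ are harmonic,
$$\Delta g=\sum_i\big(2\nabla\chi_i\cdot\nabla(h_i-h)+(h_i-h)\Delta\chi_i\big).$$
This proves (3.7).

**Step 2: The source is small near $P$.** Extend $g$ to a function in $W^{m+1,p}(\mathbb R^3)$ supported in a fixed ball $D\supset\overline P$, and put $f=-\Delta g$. Then
$$g=\Phi*f,\qquad\|f\|_p\le CK,\qquad\|f\|_{W^{m-1,p}(\mathbb R^3)}\le C\delta^{-m}K.$$
We claim that
$$\|f\|_{L^p(P_\tau)}\le C\tau^{m-1}\delta^{-m}K\qquad\text{for all }\tau\ge\delta.\tag{3.8}$$
Fix $\eta>0$ and balls $D(v_i,\eta)\subset V_i$. For $\tau>\eta/m$ the claim follows from the global bound on $f$, so let $\tau\le\eta/m$.

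The set $P_\tau$ is the union of the $\tau$-neighbourhoods of the sets $U_i\cap P$. If $y$ lies in the $i$-th of these and $v=\tau v_i/\eta$, then $y+lv\in P$ for $1\le l\le m-1$. We write
$$f(y)=(I-T_v)^{m-1}f(y)-\sum_{l=1}^{m-1}(-1)^l\binom{m-1}lf(y+lv).$$
The first term has $L^p$-norm at most $C\tau^{m-1}\delta^{-m}K$, and the sum has $L^p$-norm at most $C\|f\|_p\le CK$. This proves (3.8).

Summing over dyadic layers, we obtain
$$\big\|(1+d/\delta)^{-m}f\big\|_{L^p(\mathbb R^3)}\le C\sum_{k\ge0}2^{-km}\|f\|_{L^p(P_{2^k\delta})}\le C\delta^{-1}K.\tag{3.9}$$

**Step 3: Replacing the kernel.** Take $k_\delta$ from Lemma 3.3 with $N=m+2$ and set
$$w(x):=\int_{D\setminus\overline P}k_\delta(x,y)f(y)\,dy.$$
This function is harmonic on $P_{\rho_0}$. Since $\|f\|_{L^1}\le C\delta^{-m}\|\nabla h\|_p$, it satisfies the required supremum bound. For $x\in P$,
$$\nabla(g-w)(x)=\int_P\nabla\Phi(x-y)f(y)\,dy+\int_{D\setminus\overline P}\nabla_x\big(\Phi(x-y)-k_\delta(x,y)\big)f(y)\,dy.$$
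By Young's inequality the first term has $L^p(P)$-norm at most $CK$.

In the second term $|x-y|\ge d(y)$. So by (3.5) it is bounded pointwise by a constant times the convolution of $(1+d/\delta)^{-m}|f|$ with $|z|^{-2}(1+|z|/\delta)^{-2}$. The latter function has $L^1(\mathbb R^3)$-norm $4\pi\delta$. By (3.9), the second term also has $L^p(P)$-norm at most $CK$. Together with (3.7), this completes the proof. ∎

### 3.3 Proof of Theorem 3.1

By Lemmas A.1 and A.2, every class in $H^1_{\mathrm{dR}}(\Omega)$ is represented by a field $\operatorname{BS}_S(j)$. Fix currents $j_1,\dots,j_n$ whose fields represent a basis of the image of $H^1_{\mathrm{dR}}(\Omega)$ in $H^1_{\mathrm{dR}}(P)$. By condition (b),
$$B=\sum_lc_l\operatorname{BS}_S(j_l)+\nabla h$$
with $h$ harmonic in $P$.

The $c_l$ are fixed linear combinations of circulations of $B$ along fixed curves in $P$. Interior estimates therefore give $|c_l|\le C\|B\|_p$. Hence $h\in W^{1,p}(P)$, $\|\nabla h\|_p\le C\|B\|_p$, and $\nabla h$ satisfies (a). The fields $\operatorname{BS}_S(j_l)$ are smooth on $\overline P$, so (2.1) gives
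$$K_m(\nabla h,\delta)\le K_m(B,\delta)+C\delta^m\|B\|_p\le CK_m(B,\delta).$$

Take $w$ from Proposition 3.4. Choose $t=C_1\delta^{-\kappa}$, with the constant $C_1\ge1$ so large that $e^{-t}\sup|w|\le\delta^m\|B\|_p$. Lemma B.1, applied with $A=\nabla h$, provides a current $j_0$ with
$$\|\nabla h-\operatorname{BS}_S(j_0)\|_p\le CK_m(B,\delta),\qquad\|j_0\|\le\exp(C\delta^{-\kappa})\|B\|_p.$$
Then $j=j_0+\sum c_lj_l$ satisfies (3.1).

Let $C_0\geq1$ be the constant in (3.1). If $\log M\ge C_0$, take $\delta=(C_0/\log M)^{1/\kappa}$. Otherwise take $j=0$. In both cases (3.2) follows from (2.1). The last assertion follows by choosing $m>s$. ∎

## 4 Closure of the image

Let $\iota_*:H_1(P;\mathbb R)\to H_1(\Omega;\mathbb R)$ be induced by the inclusion. The following theorem contains Theorem 1.1.

**Theorem 4.1.** *For $1\le p<\infty$, the closure of the image of $\operatorname{BS}_S$ in $L^p(P)$ is $X^p$. Its codimension in $L^p\mathcal H(P)$ is infinite if $\widehat P\ne P$, and otherwise equals*
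$$(\#\partial P-1)+\dim\operatorname{Ker}\iota_*.$$
*For $p=\infty$, the closure consists of the fields in $X^\infty$ which extend continuously to $\overline P$.*

*Proof.* **Step 1: The closure.** The closure of each cavity contained in $\Omega$ has a neighbourhood $O\Subset\widehat P$ with $\partial O\subset P$. The maximum principle and interior estimates therefore give $\|A\|_{L^p(\widehat P)}\le C\|A\|_p$ for harmonic fields $A$ on $\widehat P$. Conditions (a) and (b) persist under locally uniform convergence. Hence $X^p$ is closed, and it contains the image. For $p=\infty$, limits of elements of the image are also continuous on $\overline P$.

For the reverse inclusion, apply Theorem 3.1 with $m=1$ to the Lipschitz domain $\widehat P$, none of whose cavities lies in $\Omega$. By density of smooth fields, $K_1(B,\delta)\to0$ as $\delta\to0$ if $p<\infty$, or if $p=\infty$ and $B$ is continuous up to the boundary.

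**Step 2: The codimension.** Suppose a cavity $G$ lies in $\Omega$. By unique continuation, no non-trivial linear combination of the fields $\nabla\Phi(\cdot-z)$, $z\in G$, extends from $P$ to a harmonic field on $\widehat P$. So the codimension is infinite.

If $\widehat P=P$, then $X^p$ is the kernel of the map
$$L^p\mathcal H(P)\to H^2_{\mathrm{dR}}(P)\oplus\big(H^1_{\mathrm{dR}}(P)/\iota^*H^1_{\mathrm{dR}}(\Omega)\big)$$
given by fluxes and circulations. This map is onto. Indeed, the fields of point charges in the cavities have no circulation and realise all fluxes. The fields in Lemma A.2 have no flux and realise all circulations. The two summands have dimensions $\#\partial P-1$ and $\dim\operatorname{Ker}\iota_*$. ∎

**Corollary 4.2.** *Let $P,\Omega$ be Lipschitz solid tori and $1\le p<\infty$. If the winding number of $P$ in $\Omega$ is non-zero, the image is dense in $L^p\mathcal H(P)$. Otherwise its closure has codimension one.*

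For instance, density holds for a plasma domain which winds twice around $\Omega$. It fails for a Whitehead torus, although such a torus meets every poloidal disc of $\Omega$. Neither case is covered by [9, Corollary 3.10].

## 5 Optimality of the rates

### 5.1 The converse on $C^{1,1}$-domains

We need a Bernstein inequality. As in the case of polynomials [6], tangential derivatives are estimated along parabolas inside the domain. For harmonic fields these control all derivatives. A related inequality on balls appears in [7].

**Lemma 5.1.** *Let $P$ be of class $C^{1,1}$, $\rho>0$ and $m\in\mathbb N$. Every bounded harmonic field $A$ on $P_\rho$ satisfies*
$$\|A\|_{W^{m,p}(P)}\le Ct^m\|A\|_p+Ce^{-t}\sup_{P_\rho}|A|\qquad\text{for all }t\ge1.$$

*Proof.* Put $b=\sup_{P_\rho}|A|$. We first show that
$$\|\nabla A\|_p\le Ct\big(\|A\|_p+e^{-t}b\big).\tag{5.1}$$
On compact subsets of $P$ this is an interior estimate. So let $U$ be a small ball centred on $\partial P$, such that in a neighbourhood of $\overline U$ we have $P=\{x_3<\gamma(x_1,x_2)\}$ with $\nabla\gamma$ Lipschitz of constant $L$.

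For $l\in\{1,2\}$ and $x\in U\cap P$ put
$$\tau_l(x)=e_l+\partial_l\gamma(x_1,x_2)\,e_3,\qquad\Psi_\zeta(x)=x+\zeta\tau_l(x)-L\zeta^2e_3.$$
For small real $\zeta$, Taylor's formula shows that $\Psi_\zeta$ maps $U\cap P$ into $P$. It is injective and preserves measure, being a translation composed with a vertical shear.

The Taylor series of $A$ at any $x\in P$ converges on a complex ball of fixed radius, where its sum is bounded by $Cb$. Let $\psi$ lie in the unit ball of $L^{p'}(U\cap P,\mathbb R^3)$, where $1/p+1/p'=1$. Then
$$F(\zeta):=\int_{U\cap P}A(\Psi_\zeta(x))\cdot\psi(x)\,dx$$
is holomorphic on a fixed disc $|\zeta|\le\zeta_0$. It is bounded there by $C_1b$, and by $\|A\|_p$ on the real diameter.

Put $a=\|A\|_p+C_1e^{-t}b$. The two-constants theorem in each half-disc gives $|F(\zeta)|\le ae^{t\omega(\zeta)}$, where $\omega(\zeta)\le C|\zeta|$ is the harmonic measure of the semicircle. Cauchy's estimate on $|\zeta|=\zeta_0/(2t)$ yields $|F'(0)|\le Cta$. By duality,
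$$\|(\nabla A)\tau_l\|_{L^p(U\cap P)}\le Cta.$$

The matrix $\nabla A$ is symmetric and trace-free, so it is determined by its restriction to a plane. More precisely, $|\nabla A|\le C\big(|(\nabla A)\tau_1|+|(\nabla A)\tau_2|\big)$. This proves (5.1).

The derivatives of $A$ are harmonic fields, bounded by $Cb$ on $P_{\rho/2}$. Iterating (5.1) gives $\|A\|_{W^{m,p}(P)}\le Ct^m(\|A\|_p+e^{-t}b)$. Replacing $t$ by $2t$ proves the lemma. ∎

**Theorem 5.2.** *Let $P$ be of class $C^{1,1}$ with $\widehat P=P$. Let $B\in X^p$ with $\|B\|_p\le1$, and put $\varepsilon_k=E_p(B,\exp2^k)$. For all $m\in\mathbb N$ and $n\ge0$,*
$$c\,\varepsilon_n\le K_m(B,2^{-n})\le C2^{-nm}\Big(1+\sum_{k=0}^n2^{km}\varepsilon_k\Big).\tag{5.2}$$
*Consequently:*

1. *For $s>0$ and $1\le q\le\infty$, we have $B\in\mathcal B^s_{p,q}(P)$ if and only if $(2^{ks}\varepsilon_k)_k\in\ell^q$. In particular, $E_p(B,M)=O((\log M)^{-s})$ if and only if $B\in\mathcal B^s_{p,\infty}(P)$.*
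2. *If $K_m(B,\delta)$ is comparable to $\delta^s$ for some $0<s<m$, then $E_p(B,M)$ is comparable to $(\log M)^{-s}$ for $M\ge e$.*

*Proof.* The first inequality in (5.2) is (3.2) with $\kappa=1$.

For the second, choose $A_k=\operatorname{BS}_S(j_k)$ with $\|j_k\|\le\exp2^k$ and $\|B-A_k\|_p\le\varepsilon_k+\exp(-2^k)$. With $\rho=\frac12\operatorname{dist}(P,S)$ we have $\sup_{P_\rho}|A_k|\le C\exp2^k$. Lemma 5.1 with $t=2^{k+1}$ gives
$$\|A_k-A_{k-1}\|_{W^{m,p}(P)}\le C2^{km}\big(\varepsilon_{k-1}+\exp(-2^{k-1})\big).\tag{5.3}$$
Also $\|A_0\|_{W^{m,p}(P)}\le C$. We sum (5.3) over $1\le k\le n$ and use $A_n$ as a competitor in the definition of $K_m$. This proves (5.2).

For 1, take $m>s$. By (5.2),
$$c\,2^{ns}\varepsilon_n\le2^{ns}K_m(B,2^{-n})\le C2^{-n(m-s)}+C\sum_{k\le n}2^{-(n-k)(m-s)}\,2^{ks}\varepsilon_k.$$
Young's inequality for sequences gives the equivalence. The statement about all $M$ follows because $E_p(B,\cdot)$ is non-increasing.

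For 2, we already know that $\varepsilon_k\le C2^{-ks}$, with constants now depending on $B$. Take $n=l+l_0$ in (5.2) and split the sum at $k=l$. This gives
$$c\,2^{-ns}\le C2^{-ns}2^{-l_0(m-s)}+C\varepsilon_l.$$
Fixing $l_0$ large, we obtain $\varepsilon_l\ge c\,2^{-ls}$ for all $l$. ∎

**Corollary 5.3.** *Let $P$ be as in Theorem 5.2 and let $B\in X^\infty\cap C^{k,\gamma}(\overline P)$ with $k\ge0$ and $0<\gamma<1$. For every $0<\epsilon<1$ there is a current $j$ with*
$$\|B-\operatorname{BS}_S(j)\|_{C^k(\overline P)}\le\epsilon,\qquad\|j\|\le\exp(C_B\,\epsilon^{-1/\gamma}).$$

*Proof.* We may assume $\|B\|_\infty\le1$. With $p=\infty$ we have $\varepsilon_n\le C_B2^{-n(k+\gamma)}$, which settles the case $k=0$. For $k\ge1$, summing (5.3) with $m=k$ over all indices larger than $n$ gives $\|B-A_n\|_{C^k(\overline P)}\le C_B2^{-n\gamma}$. ∎

### 5.2 The dependence on the exterior angle

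Let $0<\alpha\le\pi/2$ and $V=\{x\neq0:\theta(x)<\alpha\}$. We say that $P$ has a *dent of angle $\alpha$* if, after a translation,
$$P\cap D(0,r_1)=D(0,r_1)\setminus\overline V\quad\text{for some }r_1>0.$$
For $\alpha=\pi/2$ this is a flat piece of the boundary. If $\partial P$ is smooth away from the vertex, then $P$ has exterior angle $\alpha$. Near the vertex this holds because $y+V\subset V$ for $y\in V$. Every smooth solid torus can be given such a dent by a local modification. So the next result, combined with Theorem 3.1, proves part 3 of Theorem 1.2.

**Theorem 5.4.** *Suppose that $\widehat P=P$ and that $P$ has a dent of angle $\alpha$. Let $s>0$ and $1\le q\le\infty$. For all large $M$,*
$$\sup\big\{E_p(B,M):\ B\in X^p,\ \|B\|_{\mathcal B^s_{p,q}(P)}\le1\big\}\ge c\,(\log M)^{-2\alpha s/\pi}.$$

*Proof.* We may assume that $r_1\le1/4$ and $\overline{D(0,r_1)}\subset\Omega$. Let $\delta>0$ be small, and let $\kappa=\pi/(2\alpha)$.

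**Step 1: A harmonic function concentrated at the vertex.** On the sector $\{|\arg z|<\alpha,\ 0<|z|<1/2\}$ consider
$$g(z):=(1+z/\delta)^{-4}\exp\big(-\delta^{-\kappa}(z^\kappa-z^{2\kappa})\big).$$
If $\operatorname{Re}\zeta\ge0$ and $|\zeta|\le1/2$, then $\operatorname{Re}(\zeta-\zeta^2)\ge|\zeta|^2$. Taking $\zeta=z^\kappa$ gives
$$|g(z)|\le C(1+|z|/\delta)^{-4}\exp(-\delta^{-\kappa}|z|^{2\kappa}).$$

By Runge's theorem, $g$ is a locally uniform limit of polynomials on the sector. So by (3.3) and (3.4), $\mathcal Mg$ is harmonic on $V\cap D(0,1/2)$. It is real because $g(\bar z)=\overline{g(z)}$. Put $v(x)=\mathcal Mg(x+\delta\nu)$.

Let $V'$ be the $\frac12\delta\sin\alpha$-neighbourhood of $V$. For $x\in V'\cap D(0,r_1)$, the function $v$ is harmonic on $D(x,\frac14\delta\sin\alpha)$. By (3.4) and the gradient estimate, such $x$ satisfy
$$|v(x)|+\delta|\nabla v(x)|\le\begin{cases}C(1+|x|/\delta)^{-4}&\text{in all cases},\\ C\exp(-c\delta^{-\kappa})&\text{if }|x|\ge r_1/2.\end{cases}$$

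**Step 2: A functional which almost annihilates the image.** Choose a smooth function $\chi$ supported in $V'$, equal to $1$ near $\overline V$, with $|\nabla^k\chi|\le C\delta^{-k}$ for $k\le2$. Choose a fixed $\eta\in C_c^\infty(D(0,r_1))$ equal to $1$ on $D(0,r_1/2)$. Write
$$\psi:=-\Delta(\eta\chi v)=\psi_1+\psi_2,\qquad\psi_1:=-\eta\Delta(\chi v).$$
Then $\psi_1$ is supported in $P$, and $\|\psi_1\|_{L^{p'}}\le C\delta^{-2+3/p'}$. The function $\psi_2$ is supported in $\{r_1/2\le|x|\le r_1\}$, and $|\psi_2|\le C\exp(-c\delta^{-\kappa})$. By Green's formula, $\int\psi\;\nu\cdot\operatorname{BS}_S(j)\,dx=0$ for every current $j$.

**Step 3: The target.** As $\delta\to0$, the functions $g(\delta z)$ converge locally uniformly on $\{|\arg z|<\alpha\}$ to $g_0(z)=(1+z)^{-4}\exp(-z^\kappa)$. Fix $a>0$ with $g_0'''(a+1)\ne0$ and put
$$B_\delta:=\nabla\partial_\nu^2\Phi(\cdot-a\delta\nu).$$
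This field is a gradient and has no flux, so $B_\delta\in X^p$.

The pole has distance at least $c\delta$ from $P$. Hence $\|B_\delta\|_{W^{k,p}(P)}\le C\delta^{-4-k+3/p}$ for $0\le k\le m$, where $m>s$ is fixed. It follows that $K_m(B_\delta,\tau)\le C\delta^{-4+3/p}\min\{1,(\tau/\delta)^m\}$, and so
$$\|B_\delta\|_{\mathcal B^s_{p,q}(P)}\le C\delta^{-4-s+3/p}.\tag{5.4}$$

Near the pole we have $\psi=0$ and $\Phi*\psi=v$. On the axis, $v(\tau\nu)=g(\tau+\delta)$. Therefore
$$\Big|\int\psi\;\nu\cdot B_\delta\,dx\Big|=\big|g'''((a+1)\delta)\big|\ge c\delta^{-3}.$$
On the support of $\psi_2$ we have $|B_\delta-\operatorname{BS}_S(j)|\le C(1+\|j\|)$. Step 2 now gives
$$c\delta^{-3}\le C\delta^{-2+3/p'}\|B_\delta-\operatorname{BS}_S(j)\|_p+C(1+\|j\|)\exp(-c\delta^{-\kappa}).$$
Thus $E_p\big(B_\delta,\exp(c\delta^{-\kappa})\big)\ge c\delta^{-4+3/p}$ for small $\delta$.

Dividing $B_\delta$ by the right-hand side of (5.4) gives a field $B$ in the unit ball of $\mathcal B^s_{p,q}(P)$ with $E_p(B,\exp(c'\delta^{-\kappa}))\ge c\delta^s$ for some $c'>0$. Finally choose $\delta=(c'/\log M)^{1/\kappa}$. ∎

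## 6 Application to Tikhonov regularisation

For $\lambda>0$ and $B\in L^2\mathcal H(P)$, let $j_\lambda$ be the current which minimises
$$\|\operatorname{BS}_S(j)-B\|_2^2+\lambda\|j\|^2.$$
This variant of the REGCOIL functional [16] is studied in [9, Section 4], where convergence as $\lambda\searrow0$ is proved without a rate.

**Corollary 6.1.** *Let $\widehat P=P$, $B\in X^2$ and $s>0$.*

1. *If $P$ has exterior angle $\alpha$ and $B\in\mathcal B^s_{2,\infty}(P)$, then $\|\operatorname{BS}_S(j_\lambda)-B\|_2=O(|\log\lambda|^{-2\alpha s/\pi})$ as $\lambda\searrow0$.*
2. *If $P$ is of class $C^{1,1}$, then $\|\operatorname{BS}_S(j_\lambda)-B\|_2=O(|\log\lambda|^{-s})$ if and only if $B\in\mathcal B^s_{2,\infty}(P)$.*

*Proof.* By linearity we may assume $\|B\|_2\le1$. Comparison with $j=0$ gives $\|j_\lambda\|\le\lambda^{-1/2}$. Comparing also with all currents of norm at most $\lambda^{-1/4}$, we find
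$$E_2(B,\lambda^{-1/2})\le\|\operatorname{BS}_S(j_\lambda)-B\|_2\le E_2(B,\lambda^{-1/4})+\lambda^{1/4}.$$
Now apply Theorems 3.1 and 5.2. ∎

## A Fields which extend beyond the CWS

The first lemma is a form of the virtual casing principle. For $C^{1,1}$-surfaces, compare [11, Theorem 2.2] and [12].

We use the following theorem of Jerison–Kenig [15] and Verchota [22]. Let $U$ be a bounded or exterior Lipschitz domain with compact connected boundary, and let $g\in L^2(\partial U)$ have mean zero. Then there is a harmonic function $v$ on $U$ whose gradient has non-tangential limits almost everywhere, with normal component $g$. The non-tangential maximal function of $\nabla v$ has $L^2$-norm at most $C\|g\|_{L^2}$, and $\nabla v\to0$ at infinity if $U$ is unbounded. The Gauss formula holds for such fields.

**Lemma A.1.** *Let $A$ be a harmonic field near $\overline\Omega$ with zero flux through each component of $S$. There is a current $j$ with $\operatorname{BS}_S(j)=A$ in $\Omega$ and $\|j\|\le C\|A\|_{L^2(S)}$.*

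*Proof.* Each component of $\mathbb R^3\setminus\overline\Omega$ is bounded by one component of $S$. In each of them solve $\Delta v=0$ with $\mathcal N\cdot\nabla v=\mathcal N\cdot A$ on the boundary. Put $W=A$ in $\Omega$ and $W=\nabla v$ outside $\overline\Omega$. In the sense of distributions on $\mathbb R^3$,
$$\operatorname{div}W=0,\qquad\operatorname{curl}W=j\,d\sigma,\qquad j:=\mathcal N\times(\nabla v-A).$$
The field $j$ is tangent and satisfies the norm bound. It is divergence-free because $j\,d\sigma$ is a curl. Finally, $W-\operatorname{BS}_S(j)$ is a harmonic field on $\mathbb R^3$ which tends to zero at infinity, so it vanishes. ∎

**Lemma A.2.** *Let $U$ be a bounded Lipschitz domain. Every class in $H^1_{\mathrm{dR}}(U)$ is represented by a field which is harmonic, and a curl, in a neighbourhood of $\overline U$.*

*Proof.* The Biot–Savart field of a unit current along a smooth loop in $\mathbb R^3\setminus\overline U$ is harmonic and a curl away from the loop. By Ampère's law, its circulation along a cycle in $U$ is their linking number. By Alexander duality, the linking pairing between $H_1(U;\mathbb R)$ and $H_1(\mathbb R^3\setminus\overline U;\mathbb R)$ is non-degenerate. So linear combinations of these fields realise all classes. ∎

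## B Moving the sources to the CWS

The next lemma uses Runge's method of shifting poles. The corresponding scalar estimate is known, cf. [4] and [18, Theorem 3]. We include the proof because we must keep track of fluxes.

**Lemma B.1.** *Let $\widehat P=P$ and $\rho_0>0$. Let $w$ be harmonic on $P_{\rho_0}$ with $|w|\le b$, and let $A\in L^p\mathcal H(P)$ satisfy (a). For every $t\ge1$ there is a current $j$ with*
$$\|A-\operatorname{BS}_S(j)\|_p\le C\|A-\nabla w\|_p+Ce^{-t}b,\qquad\|j\|\le e^{Ct}b.$$

*Proof.* Let $G_0$ be the unbounded component of $\mathbb R^3\setminus\overline P$ and let $G_1,\dots,G_n$ be the cavities. Fix $z_0$ outside a closed ball containing $\overline\Omega$. For $i\ge1$ fix $z_i\in G_i\setminus\overline\Omega$. Such points exist because $G_i$ is open, $G_i\not\subset\Omega$, and $\Omega$ is Lipschitz.

**Step 1: Shifting one pole.** Suppose that $u$ is harmonic outside $\overline{D(z,\rho)}$, is bounded there by $\beta$, and tends to zero at infinity. Let $|z'-z|\le\rho$. The $k$-th term in the multipole expansion of $u$ about $z'$ is bounded by
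$$(2k+1)\,\beta\,\big(2\rho/|x-z'|\big)^{k+1}.$$
Given $\tau\ge1$, truncate the expansion at an order comparable to $\tau$. This gives a finite sum $u'$ of multipoles at $z'$ with
$$|u-u'|\le\beta e^{-\tau}\ \text{ outside }D(z',4\rho),\qquad|u'|\le\beta e^{C\tau}\ \text{ outside }D(z',\rho).$$

**Step 2: Chains.** Let $\chi$ be a fixed smooth cut-off, equal to $1$ on $P_{\rho_0/3}$ and supported in $P_{2\rho_0/3}$. Then $w=\Phi*\mu$ on $P_{\rho_0/3}$, where $\mu=-\Delta(\chi w)$. The density $\mu$ is bounded by $Cb$ and supported in the compact set $Z=\{\rho_0/3\le d\le2\rho_0/3\}$.

Each set $(Z\cap G_i)\cup\{z_i\}$ lies in a compact path-connected subset of $G_i$. Fix $\rho>0$ such that these subsets have distance at least $6\rho$ from $P$, and such that $\operatorname{dist}(z_i,\Omega)\ge6\rho$ for all $i$.

Split $\mu$ into finitely many pieces, each supported in a ball of radius $\rho$ centred in $Z$. Join each centre to the corresponding $z_i$ by a fixed finite chain of points. We require consecutive points to be at distance at most $\rho$, and all points to satisfy $d\ge6\rho$.

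The potential of each piece is bounded by $\beta_0=Cb$. Apply Step 1 along its chain. If $\beta_l\geq\beta_0$ is the bound after $l$ shifts, use $\tau=t+\log(\beta_l/\beta_0)$ for the next one. Each shift then causes an error of at most $\beta_0e^{-t}$ on $P_\rho$. The number of shifts is fixed, so the final bound is $\beta_0e^{Ct}$.

Adding the pieces and using interior gradient estimates, we obtain $u=\sum_{i=0}^nu_i$ with
$$\|\nabla w-\nabla u\|_{L^\infty(P)}\le Ce^{-t}b.$$
Here $u_i$ is a finite sum of multipoles at $z_i$, bounded by $e^{Ct}b$ outside $D(z_i,\rho)$.

**Step 3: Removing the fluxes.** For $i\ge1$, let $a_i\Phi(\cdot-z_i)$ be the monopole term of $u_i$. Then $|a_i|\le e^{Ct}b$.

The closures of the $G_k$ are pairwise disjoint. So there is $\eta_i\in C_c^\infty(\mathbb R^3)$ equal to $1$ near $\overline{G_i}$ and to $0$ near all other $\overline{G_k}$. Its gradient has compact support in $P$. We have $\int\nabla\eta_i\cdot\nabla u\,dx=a_i$, while $\int\nabla\eta_i\cdot A\,dx=0$ because $A$ is a curl on $P$. Hence $|a_i|\le C\|A-\nabla u\|_p$.

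Put $\widetilde u=u-\sum_{i\ge1}a_i\Phi(\cdot-z_i)$. Then
$$\|A-\nabla\widetilde u\|_p\le C\|A-\nabla u\|_p\le C\|A-\nabla w\|_p+Ce^{-t}b.$$
The field $\nabla\widetilde u$ is harmonic near $\overline\Omega$ and bounded by $e^{Ct}b$ on $S$. It has zero flux through each component of $S$, because $u_0$ is harmonic in a ball containing $\overline\Omega$ and the other monopole terms have been removed. Lemma A.1 provides the required current. ∎
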